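\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\oX}{\overline X}
\newcommand{\e}[1]{{\rm e}^{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Defin}{Definition}[section]

\begin{document}
\title{Exactly solvable L\'evy-driven fluid networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider open fluid networks with independent subordinator inputs, arbitrary routing and arbitrary drain rates. A network is called hierarchical if it can be dismantled by repeatedly removing, from a connected component, a station that has the highest load for every input. This class contains merging trees of any depth as well as networks with feedback. For every hierarchical network we find the joint distribution of the buffer contents and the busy periods, at finite times and in steady state.

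We then show that the class cannot be enlarged, in the following sense. For hierarchical networks with phase-type jumps, the Laplace transform of the stationary buffer contents is holonomic (D-finite). For every other network it is not holonomic, and so has no quasi-product form, for almost all compound Poisson inputs with exponential jumps.

The formulas rest on two composition rules for the componentwise maxima of a L\'evy process. These rules determine the law of the maxima whenever any two components are either independent or ordered.

\medskip\noindent{\em Keywords:} L\'evy-driven fluid network, componentwise maximum, quasi-product form, merging tree, feedback, holonomic function, heavy traffic.

\smallskip\noindent AMS 2020 Subject Classification: Primary: 60K25; Secondary: 60G51, 90B05.
\end{abstract}

\section{Introduction.}

The steady state of a single buffer with nondecreasing L\'evy input is given by the Pollaczek--Khinchine formula. Since the work of Kella and Whitt \cite{KW92} and Kella \cite{K93}, a central question has been which networks of such buffers can also be solved. Product forms occur only in trivial situations \cite{K96,KLL}. D\c ebicki, Dieker and Rolski \cite{DDR} found a substitute, the {\em quasi-product form}. It holds for tandem networks in which each busy station saturates the next one.

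The explicit results that we know of in arbitrary dimension all require that the stations be totally ordered. They cover tandem and parallel systems with dependent inputs (Badila et al.\ \cite{BBRW}, Kella and Boxma \cite{KB}) and trees fed only at the root; see also \cite{DM}. D\c ebicki, Kriukov and Mandjes \cite{DKM} recently pointed out that the available framework allows neither loops nor merges. Beyond it, Boxma and Ivanovs \cite{BI} solved the network with two stations and independent inputs. For merging trees with equal rates there are pathwise reductions to one or two stages \cite{Mor,NRM}, and the content of a single buffer fed by several fast on--off lines is known from Cohen \cite{Coh} and Kaspi and Rubinovitch \cite{KR}.

\medskip
In this paper the number of stations, the routing and the rates are arbitrary, and the inputs are independent subordinators. We call a station {\em dominant} if its load is the highest in the network, whatever the input rates. The other stations then evolve as if the dominant one were permanently busy, so it can be removed. The remaining network may fall apart into several components. If this procedure can be continued until nothing is left, we call the network {\em hierarchical}. The property is checked by Gaussian elimination.

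Our first main result, Theorem~\ref{th:network}, gives the joint transform of the buffer contents $W$ and the ages of the busy periods $B$ for every hierarchical network. It is a recursion with one step for each station. It applies to merging trees of any shape under the rate condition of \cite{DDR}, and to networks with feedback.

The second main result, Theorem~\ref{th:dichotomy}, is a converse. To state it, one needs a notion of closed form. We use the one that is customary for lattice walks \cite{BM} and reflected Brownian motion \cite{BEFHR}: a function is {\em holonomic} if it satisfies, in each variable, a linear differential equation with polynomial coefficients. For phase-type jumps, quasi-product forms are algebraic, and hence holonomic. We prove that the transform of $W$ is holonomic for all hierarchical networks with phase-type jumps. If the network is not hierarchical, then for almost all arrival rates and exponential jump sizes the transform is not holonomic. In particular, the rate condition for tandem networks is necessary, and trees can be solved when they merge but not when they branch. The converse does not exclude representations of other kinds, such as the Wiener--Hopf integrals of \cite{BI}.

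\medskip
The explicit formulas come from fluctuation theory. Let $X$ be a multidimensional L\'evy process, $\oX$ the vector of its componentwise maxima, and $G$ the vector of their epochs. For two independent groups of components, the transforms multiply at a fixed time. We show that for two ordered groups they multiply after a Laplace transformation in time. By alternating between these rules we obtain the law of $(\oX,G)$ whenever any two components are independent or ordered (Theorem~\ref{th:max}). Jumps of both signs are allowed here. Product and quasi-product forms are the two extreme cases.

The rule for ordered groups extends the splitting argument of \cite{DDR}, from which we take the device of identifying an unknown factor by setting some arguments to zero. We carry it out by factorizing words, in the tradition of \cite{FS}. Products in the time domain already occur for on--off sources in \cite{Coh,KR}. For the converse, we use analyticity in the parameters to carry a differential equation to a point where two interacting stations are critically loaded. There it contradicts the classification of planar reflected Brownian motions by Bousquet-M\'elou, Elvey Price, Franceschi, Hardouin and Raschel \cite{BEFHR}.

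\medskip
The paper has two parts. Sections~\ref{sec:rules} and \ref{sec:max} deal with the fluctuations of $X$. The remaining sections deal with networks: Section~\ref{sec:hier} solves the Skorokhod problem of a hierarchical network, Section~\ref{sec:law} gives the distribution of $(W,B)$, and Section~\ref{sec:holo} contains the classification.

\section{Two composition rules.}\label{sec:rules}

Let $X=(X_1,\ldots,X_n)'$ be any L\'evy process, with $\E\e{-\ip\xi{X(t)}}=\e{t\psi(\xi)}$ for $\xi\in{\rm i}\R^n$. Put
\[
\oX_j(t)=\sup_{s\le t}X_j(s),\qquad G_j(t)=\inf\{s\le t: X_j(s)\vee X_j(s-)=\oX_j(t)\}.
\]
We fix $\alpha\in{\rm i}\R^n$ and $\beta\in\R^n_+$. For $S\subset\{1,\ldots,n\}$ and $\re q>0$, define
\begin{align*}
F_S(t,\xi)&=\E\exp\Big(-\ip\xi{X(t)}-\sum_{j\in S}\big[\alpha_j\oX_j(t)+\beta_jG_j(t)\big]\Big),\\
\widehat F_S(q,\xi)&=\int_0^\infty\e{-qt}F_S(t,\xi)\,dt.
\end{align*}
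Thus $F_\emptyset(t,\xi)=\e{t\psi(\xi)}$ and $\widehat F_\emptyset(q,\xi)=1/(q-\psi(\xi))$.

\subsection{Ordered components.}

As in \cite{DDR}, we write $X_i\prec X_j$ if $X_j-K_{ij}X_i$ is nondecreasing for some $K_{ij}>0$. This relation is transitive.

\begin{Prop}[Series rule]\label{prop:series}
Let $S$ and $T$ be disjoint, with $X_i\prec X_j$ for all $i\in S$ and $j\in T$. Put $q'=q+\sum_{j\in T}\beta_j$ and $\xi'=\xi+\sum_{j\in T}\alpha_je_j$, where $e_j$ is the $j$-th unit vector. Then
\begin{equation}\label{eq:series}
\widehat F_{S\cup T}(q,\xi)=\big[q'-\psi(\xi')\big]\,\widehat F_S(q',\xi')\,\widehat F_T(q,\xi).
\end{equation}
\end{Prop}

\begin{proof}
We first treat the random walk $\{X(mh):m\ge0\}$, where $h>0$. A {\em word} is a finite sequence of vectors $x\in\R^n$ with $x_j\ge K_{ij}x_i$ for $i\in S$, $j\in T$. The increments of the walk form words almost surely. Call a word {\em low} if each prefix has a nonpositive sum in every coordinate of $S$. Call it {\em high} if each nonempty suffix has a positive sum in every coordinate of $T$. Both properties are preserved by concatenation. Prefixes of low words are low, and suffixes of high words are high.

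Let $\mathcal U$ consist of the words without a nonempty low suffix, $\mathcal V$ of the words without a nonempty high prefix, and $\mathcal M$ of the words that are both low and high. Cutting off the longest low suffix writes any word as a member of $\mathcal U$ followed by a low word. This factorization is unique, since cutting later would leave a nonempty low suffix in the first factor. In the same way, any word is uniquely a high word followed by a member of $\mathcal V$.

Every word in $\mathcal V$ is low. Otherwise, take its shortest prefix with a positive sum in some coordinate $i\in S$. All nonempty suffixes of this prefix have a positive sum in coordinate $i$, and hence in all coordinates of $T$. The prefix is then high, a contradiction. It follows from the second factorization that every word in $\mathcal U$ is high. Applying the second factorization to the low part of the first, we see that
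\[
(u,w,v)\mapsto uwv
\]
is a bijection from $\mathcal U\times\mathcal M\times\mathcal V$ onto the set of all words.

Since $wv$ is low, the maximum of a coordinate in $S$ and its first epoch are the same for $uwv$ as for $u$. Since $uw$ is high, the maximum of a coordinate in $T$ and its first epoch are those of $v$, shifted by the sum and the duration of $uw$.

Let $\Gamma_S(q,\xi)=\sum_{m\ge0}\e{-qmh}F^h_S(mh,\xi)$, where $F_S^h$ is defined as $F_S$ but with maxima taken over the grid. This is an integral over all words, each length being equipped with the product law of the increments. Write $\Gamma_S(q,\xi;\mathcal A)$ for the same integral over a class $\mathcal A$, and put
\begin{gather*}
U_S=\Gamma_S(q',\xi';\mathcal U),\quad U=\Gamma_\emptyset(q',\xi';\mathcal U),\quad M=\Gamma_\emptyset(q',\xi';\mathcal M),\\
V=\Gamma_\emptyset(q',\xi';\mathcal V),\quad V_T=\Gamma_T(q,\xi;\mathcal V).
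\end{gather*}
All these integrals converge absolutely, and the bijection gives
\begin{align*}
\Gamma_{S\cup T}(q,\xi)&=U_SMV_T,&\Gamma_S(q',\xi')&=U_SMV,\\
\Gamma_\emptyset(q',\xi')&=UMV,&\Gamma_T(q,\xi)&=UMV_T.
\end{align*}
Therefore $\Gamma_{S\cup T}(q,\xi)\Gamma_\emptyset(q',\xi')=\Gamma_S(q',\xi')\Gamma_T(q,\xi)$.

It remains to show that $h\Gamma_S\to\widehat F_S$ as $h\downarrow0$, for any $S$. Fix $t$. Almost surely $X$ is continuous at $t$, and the grid maxima over $[0,t]$ tend to $\oX_j(t)$. Their first epochs tend to $G_j(t)$. This is clear if $X_j$ is piecewise constant. Otherwise it holds because $X_j(s)\vee X_j(s-)$ almost surely has a unique maximizer on $[0,t]$; see \cite[\S49]{Sato}. Dominated convergence completes the proof.
\end{proof}

\subsection{Independent components.}

\begin{Prop}[Parallel rule]\label{prop:parallel}
Let $S$ and $T$ be disjoint, with $X_i$ independent of $X_j$ for all $i\in S$ and $j\in T$. Then
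\begin{equation}\label{eq:parallel}
F_{S\cup T}(t,\xi)=\e{-t\psi(\xi)}F_S(t,\xi)\,F_T(t,\xi).
\end{equation}
\end{Prop}

\begin{proof}
Components in $S$ and components in $T$ have no common jumps, and their Gaussian parts are uncorrelated. We use the L\'evy--It\^o decomposition to write $X=X^{(1)}+X^{(2)}$ with independent L\'evy processes. To $X^{(1)}$ we assign the jumps that move a coordinate in $S$, and the orthogonal projection of the Gaussian part of $X$ on the Gaussian parts of the $X_i$, $i\in S$. After distributing the drift suitably, $X^{(1)}$ vanishes on $T$ and $X^{(2)}$ vanishes on $S$. Each of $F_{S\cup T}$, $F_S$, $F_T$ and $F_\emptyset$ is then the product of an expectation over $X^{(1)}$ and one over $X^{(2)}$. Comparing the factors gives $F_{S\cup T}F_\emptyset=F_SF_T$.
\end{proof}

\section{The distribution of $(\oX,G)$.}\label{sec:max}

The two rules are applied starting from single components. For these we have the following version of the Spitzer--Baxter identity \cite{Bax}, whose proof we recall.

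\begin{Lemma}\label{lem:single}
For every $j$,
\begin{equation}\label{eq:single}
\widehat F_{\{j\}}(q,\xi)=\frac1{q-\psi(\xi)}\exp\int_0^\infty\frac{\e{-qt}}t\,
\E\Big[\e{-\ip\xi{X(t)}}\big(\e{-\alpha_jX_j(t)-\beta_jt}-1\big);X_j(t)>0\Big]dt.
\end{equation}
\end{Lemma}

\begin{proof}
Define low and high words with $S=T=\{j\}$. Cutting at the first maximum writes every word uniquely as a high word followed by a low word. So the law of (length, sum) over all words is the convolution of the corresponding measures for high and for low words. Apart from unit masses at the origin, these live on $\{x_j>0\}$ and on $\{x_j\le0\}$. Taking convolution logarithms shows that the integral of $\Gamma_\emptyset$ over the high words is
\[
H(q,\xi)=\exp\sum_{m\ge1}\frac{\e{-qmh}}m\,\E\big[\e{-\ip\xi{X(mh)}};X_j(mh)>0\big].
\]
Moreover, $\Gamma_{\{j\}}(q,\xi)=\Gamma_\emptyset(q,\xi)H(q+\beta_j,\xi+\alpha_je_j)/H(q,\xi)$. The exponent of this ratio is a Riemann sum for the integral in (\ref{eq:single}). The integrand is $O(t^{-1/2}\e{-t\re q})$, because $\E[|X_j(t)|\wedge1]=O(\sqrt t)$. It is also continuous almost everywhere, because $\pr(X_j(t)=0)=0$ for almost every $t$ unless $X_j$ is piecewise constant \cite[Prop.~I.15]{Ber}. Hence the sums converge as $h\downarrow0$.
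\end{proof}

We now impose the following assumption.
\begin{description}
\item[{\bf O}] No component of $X$ is monotone. Any two components $X_i$ and $X_j$ are independent, or satisfy $X_i\prec X_j$ or $X_j\prec X_i$.
\end{description}
Although {\bf O} concerns only pairs, it is enough to find the joint law of all the maxima.

\begin{Th}\label{th:max}
Under {\bf O}, every set of at least two indices is the union of two nonempty sets to which Proposition~\ref{prop:series} or Proposition~\ref{prop:parallel} applies. Consequently, the transform of $(X(t),\oX(t),G(t))$ is obtained from the $n$ functions (\ref{eq:single}) by $n-1$ applications of (\ref{eq:series}) and (\ref{eq:parallel}). If all components drift to $-\infty$, then
\[
\E\e{-\ip\alpha{\oX(\infty)}-\ip\beta{G(\infty)}}=\lim_{q\downarrow0}q\widehat F_{\{1,\ldots,n\}}(q,0).
\]
\end{Th}

\begin{proof}
Suppose that $X_i\prec X_j$. Then the two Gaussian parts are positive multiples of each other, $X_j$ jumps up whenever $X_i$ does, and $X_i$ jumps down whenever $X_j$ does. We claim that
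\begin{equation}\label{eq:alt}
\text{$X_i$ has a Gaussian part or upward jumps, or $X_j$ has downward jumps.}
\end{equation}
If not, the subordinator $X_j-K_{ij}X_i$ has jumps $|\Delta X_j|+K_{ij}|\Delta X_i|$. Both components then have bounded variation, with drifts $d_j\ge K_{ij}d_i$. As $X_i$ is not monotone, $d_i>0$. But then $X_j$ is nondecreasing, contrary to {\bf O}. This proves (\ref{eq:alt}), and it follows that ordered components are dependent.

Join two indices of the given set if the components are dependent, that is, ordered. If this graph is disconnected, Proposition~\ref{prop:parallel} applies. Suppose that it is connected, and let $v$ have maximal degree. We show that $v$ is adjacent to all other vertices.

If it is not, some neighbor $u$ of $v$ has a neighbor $w\ne v$ that is not adjacent to $v$. Since the degree of $v$ is maximal, $v$ has a neighbor $x\ne u$ that is not adjacent to $u$. Reversing the path $x,v,u,w$ if necessary, we may assume that $X_v\prec X_u$. Transitivity then forces $X_v\prec X_x$ and $X_w\prec X_u$. If $X_v$ has a Gaussian part or upward jumps, then $X_x$ and $X_u$ are dependent. If $X_u$ has downward jumps, then $X_v$ and $X_w$ are dependent. By (\ref{eq:alt}), we have a contradiction.

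So $X_v$ is comparable with all other components in the set. Take $S=\{i\neq v:X_i\prec X_v\}$ if this set is nonempty, and $S=\{v\}$ otherwise. By transitivity, Proposition~\ref{prop:series} applies to $S$ and its complement. The last assertion holds because $(\oX(t),G(t))$ is eventually constant.
\end{proof}

If $X_1\prec\cdots\prec X_n$, only the series rule is needed. This gives the transform of \cite[Thm.~3.1]{DDR}, without the independence assumption made there.

\section{Hierarchical fluid networks.}\label{sec:hier}

\subsection{The Skorokhod problem.}

A fluid network $(J,r,P)$ consists of inputs $J_1,\ldots,J_n$, drain rates $r_j>0$, and a nonnegative routing matrix $P$ with spectral radius less than one. A fraction $p_{ij}$ of the output of station $i$ goes to station $j$. We put
\[
R=I-P',\qquad Q=R^{-1}=\sum_{m\ge0}(P')^m,\qquad a_{jk}=Q_{jk}/r_j .
\]
Thus $a_{jk}$ is the time that station $j$ must spend on a unit of fluid entering at $k$. We call $(a_{jk})$ the {\em load matrix}. From now on we assume the following.
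\begin{description}
\item[{\bf J1}] The $J_k$ are independent driftless subordinators, with cumulants $\theta_k(s)=-\log\E\e{-sJ_k(1)}$ and finite means $m_k=\E J_k(1)$.
\item[{\bf J2}] The loads $\rho_j=\sum_ka_{jk}m_k$ are less than one.
\end{description}
A drift $d$ in the input is covered by replacing $r$ with $r-Qd$.

Let $Y(t)=J(t)-Rrt$. The content process of the initially empty network is $W(t)=Y(t)+RL(t)\ge0$, where $L$ is nondecreasing, $L(0)=0$, and $L_j$ increases only when $W_j=0$. Equivalently,
\begin{equation}\label{eq:QW}
QW(t)=QJ(t)-rt+L(t).
\end{equation}
This Skorokhod problem has a unique solution with the following properties; see \cite[Ch.~14]{Whitt} and \cite[Thm.~6]{KW96}. An initial content is regarded as part of $Y$.
\begin{description}
\item[{\bf R1}] $L$ is the least nonnegative nondecreasing function with $Y+RL\ge0$.
\item[{\bf R2}] The map $Y\mapsto(W,L)$ is Lipschitz for the supremum norm on bounded intervals.
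\item[{\bf R3}] Adding a nonnegative nondecreasing function to $Y$ does not decrease $W$.
\end{description}

The derivative of $J$ vanishes almost everywhere. So does the derivative of a function of bounded variation on its zero set. Hence (\ref{eq:QW}) gives
\begin{equation}\label{eq:idle}
dL(t)\ge r\,1_{\{W(t)=0\}}dt,\quad\text{with equality if $n=1$,}
\end{equation}
where the equality holds because $L$ is then Lipschitz.

The second part of the next lemma is the familiar comparison with isolated queues \cite{K96,KW96}.

\begin{Lemma}\label{lem:compare}
If $D(0)=0$, $D\le J$, and $rt-QD(t)$ is nondecreasing, then $L(t)\le rt-QD(t)$. In particular, if $c\in\R^n_+$ satisfies $Qc\le r$, and $V_k$ is the reflection of $J_k(t)-c_kt$, then $W\le QW\le QV$.
\end{Lemma}

\begin{proof}
We have $Y(t)+R(rt-QD(t))=J(t)-D(t)\ge0$, so {\bf R1} applies. For the second claim, take $D=J-V$ and use (\ref{eq:QW}).
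\end{proof}

Extend $J$ to negative times, and start the network empty at time $s$. By {\bf R3}, the content at a given time increases as $s\downarrow-\infty$. The limit is finite by Lemma~\ref{lem:compare} with $c>m$. This defines the stationary version of the content process. We write $W$, without a time argument, for a vector with the stationary law.

\subsection{Removing a dominant station.}

Station $v$ is called {\em dominant} if $a_{vk}\ge a_{jk}$ for all $j$ and $k$. This means that $\rho_v$ is the highest load for every input. Since the load matrix is invertible, there is at most one dominant station.

Let $v$ be dominant, and let $T$ be the set of the other stations. The {\em reduced network} is $(J_T,r^\circ,P_{TT})$, where
\[
r^\circ=r_T-gr_v,\qquad g=Q_{Tv}/Q_{vv}.
\]

\begin{Prop}\label{prop:remove}
Let $v$ be dominant, $Z(t)=\sum_ka_{vk}J_k(t)-t$ and $\ell(t)=-\inf_{s\le t}Z(s)$.
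\begin{itemize}
\item[(i)] All $a_{vk}$ are positive, $L_v=r_v\ell$, and $\sum_ka_{vk}W_k=Z+\ell$.
\item[(ii)] We have $r^\circ>0$, and the load matrix of the reduced network satisfies $a^\circ_{jk}\le a_{vk}$. In particular, the reduced network satisfies {\bf J2}.
\item[(iii)] The content process of the reduced network is $W_T$.
\end{itemize}
\end{Prop}

\begin{proof}
(i) First, $a_{vk}\ge a_{kk}>0$. For $k=0,\ldots,n$, let $U^k$ be the reflection of $\sum_{l\le k}a_{vl}J_l(t)-t$, and let $\ell^k$ be its regulator. Then $U^k\ge U^{k-1}$ by {\bf R3}. So by (\ref{eq:idle}), the function $D_k=(\ell^{k-1}-\ell^k)/a_{vk}$ is nondecreasing. Also $J_k-D_k=(U^k-U^{k-1})/a_{vk}\ge0$. Since $\sum_ka_{vk}D_k(t)=t-\ell(t)$, the function
\[
t-\sum_ka_{jk}D_k(t)=\ell(t)+\sum_k(a_{vk}-a_{jk})D_k(t)
\]
is nondecreasing for every $j$. Lemma~\ref{lem:compare} gives $L_v\le r_v\ell$. On the other hand, $Z+L_v/r_v=\sum_ka_{vk}W_k\ge0$ by (\ref{eq:QW}), so that $L_v\ge r_v\ell$.

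(ii) From $(RQ)_{Tv}=0$ we get $R_{Tv}=-R_{TT}g$. Hence, for any vector $x$,
\begin{equation}\label{eq:schur}
(Rx)_T=R_{TT}(x_T-gx_v).
\end{equation}
Taking for $x$ the $k$-th column of $Q$, we find for $j,k\in T$ that
\[
(R_{TT}^{-1})_{jk}=Q_{jk}-g_jQ_{vk}\le(r_j-g_jr_v)a_{vk}=r^\circ_ja_{vk}.
\]
The left side is at least one when $k=j$. Both claims follow.

(iii) By (\ref{eq:schur}), $W_T(t)=J_T(t)-R_{TT}r^\circ t+R_{TT}L^\circ(t)$ with $L^\circ=L_T-gL_v$. By (i) and (\ref{eq:idle}), $dL_v=r_v1_{\{W=0\}}dt$ and
\[
0\le r^\circ_j1_{\{W=0\}}dt\le dL^\circ_j\le dL_j .
\]
So $L^\circ_j$ is nondecreasing and increases only when $W_j=0$. The claim follows from uniqueness for the Skorokhod problem.
\end{proof}

The {\em components} of a network are the connected components of the undirected graph in which $i$ and $j$ are joined if $p_{ij}+p_{ji}>0$. Each is a network in its own right.

\begin{Defin}
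The empty network is {\em hierarchical}. A nonempty network is hierarchical if each of its components has a dominant station, and the corresponding reduced networks are hierarchical.
\end{Defin}

This is a property of $(r,P)$ alone. In a hierarchical network, each station $v$ is at some stage the dominant station of a component, which we denote by $S_v$. Let $(b_{vk})_{k\in S_v}$ be row $v$ of the load matrix of that component. The {\em children} of $v$ are the dominant stations of the components of $S_v\setminus\{v\}$, and we write $c\to v$ if $c$ is a child of $v$. This arranges the stations in a rooted forest. Put
\[
Z_v(t)=\sum_{k\in S_v}b_{vk}J_k(t)-t,\qquad \ell_v(t)=-\inf_{s\le t}Z_v(s),\qquad U_v(t)=\sum_{k\in S_v}b_{vk}W_k(t).
\]
Repeated use of Proposition~\ref{prop:remove} solves the Skorokhod problem.

\begin{Cor}\label{cor:skor}
In a hierarchical network, $U_v=Z_v+\ell_v$ for every $v$, and $W$ is determined by $U$ through a triangular linear system. Moreover, $Z_k\prec Z_v$ for $k\in S_v$, and $\E Z_v(1)<0$.
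\end{Cor}

The same induction shows that, for almost every $t$, station $v$ has unused capacity exactly when $U_v(t)=0$. We therefore define the {\em age of its busy period} as
\[
B_v(t)=t-\sup\{s\le t:U_v(s-)=0\},\qquad U_v(0-)=0.
\]
For tandem networks, this is the quantity denoted by $\widetilde B_v$ in \cite{DDR}.

\section{The distribution of $(W,B)$.}\label{sec:law}

\subsection{The general formula.}

Consider a hierarchical network, and fix $\omega\in{\rm i}\R^n$ and $\beta\in\R^n_+$. Define $\alpha$ and $\eta^v$ by
\[
\omega_k=\sum_{v:\,k\in S_v}\alpha_vb_{vk},\qquad \eta^v_k=\sum_{u:\,S_u\supsetneq S_v}\alpha_ub_{uk}\quad(k\in S_v),
\]
with $\eta^v_k=0$ for $k\notin S_v$. The first system is triangular, and it says that $\ip\omega W=\ip\alpha U$. If $v$ is a root, then $\eta^v=0$.

For $\re q>0$, let $\Phi_v(q)$ be the solution $z$ with $\re z\ge0$ of
\begin{equation}\label{eq:Phi}
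z=q+\sum_{k\in S_v}\theta_k(\eta^v_k+b_{vk}z).
\end{equation}
The right side maps this half-plane into $\{\re z\ge\re q\}$, with Lipschitz constant at most $\sum_kb_{vk}m_k<1$. So the solution exists and is unique. Finally, put
\[
F_v(t)=\E\exp\Big(-\sum_{k\in S_v}\big[\eta^v_kJ_k(t)+\alpha_kU_k(t)+\beta_kB_k(t)\big]\Big).
\]

\begin{Th}\label{th:network}
Consider a hierarchical network that satisfies {\bf J1--J2}. The transform $\E\e{-\ip\omega{W(t)}-\ip\beta{B(t)}}$ is the product of $F_v(t)$ over the roots $v$. The functions $F_v$ are determined, starting from the leaves, by
\begin{equation}\label{eq:recursion}
\int_0^\infty\e{-qt}F_v(t)\,dt=\frac{\Phi_v(q+\beta_v)-\alpha_v}{\Phi_v(q)}\int_0^\infty\e{-[q+\beta_v-\alpha_v+\theta_v(\omega_v)]t}\prod_{c\to v}F_c(t)\,dt .
\end{equation}
The pair $(W(t),B(t))$ converges in distribution to a limit $(W,B)$. If the network is connected with root $v$, and $\beta_v>0$, then
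\begin{equation}\label{eq:stationary}
\E\e{-\ip\omega W-\ip\beta B}=(1-\rho_v)\big(\Phi_v(\beta_v)-\alpha_v\big)\int_0^\infty\e{-[\beta_v-\alpha_v+\theta_v(\omega_v)]t}\prod_{c\to v}F_c(t)\,dt .
\end{equation}
The value at $\beta_v=0$ is obtained by letting $\beta_v\downarrow0$.
\end{Th}

\begin{proof}
The first assertion holds because different components have independent inputs. We apply Section~\ref{sec:rules} to the L\'evy process $X=(Z,J)$, recording the maxima of the $Z$-components only. By Corollary~\ref{cor:skor} and time reversal,
\begin{equation}\label{eq:reversal}
(J(t),U(t),B(t))=_{\rm d}(J(t),\overline Z(t),G(t)).
\end{equation}
Fix $v$, and choose $\xi$ so that $\ip\xi X=\ip{\eta^v}J$. Then $F_v(t)=F_{S_v}(t,\xi)$. Put $q'=q+\beta_v$, and let $\ip{\xi'}X=\ip{\eta^v}J+\alpha_vZ_v$. The series rule gives
\[
\widehat F_{S_v}(q,\xi)=[q'-\psi(\xi')]\,\widehat F_{S_v\setminus\{v\}}(q',\xi')\,\widehat F_{\{v\}}(q,\xi).
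\]
Apply it once more, with $S_v\setminus\{v\}$ replaced by a duplicate of the component $Z_v$, and let the $\beta$-argument of the duplicate tend to infinity. With
\[
p(q,\xi)=\int_0^\infty\e{-qt}\,\E\big[\e{-\ip\xi{X(t)}};\overline Z_v(t)=0\big]dt,
\]
the result is $p(q,\xi)=[q'-\psi(\xi')]\,p(q',\xi')\,\widehat F_{\{v\}}(q,\xi)$. Therefore
\begin{equation}\label{eq:ratio}
p(q',\xi')\,\widehat F_{S_v}(q,\xi)=p(q,\xi)\,\widehat F_{S_v\setminus\{v\}}(q',\xi').
\end{equation}

We compute $p$ by a first-passage argument, as in \cite{K93,KB}. Let $\tau_x=\inf\{t:Z_v(t)=-x\}$. By (\ref{eq:Phi}), the process $\exp(-qt-\ip{\eta^v}{J(t)}-\Phi_v(q)Z_v(t))$ is a martingale, and it is bounded up to time $\tau_x$. Hence $\E\e{-q\tau_x-\ip{\eta^v}{J(\tau_x)}}=\e{-\Phi_v(q)x}$. Since $d\ell_v=1_{\{U_v=0\}}dt$, it follows from (\ref{eq:reversal}) that
\[
p(q,\xi)=\int_0^\infty\E\e{-q\tau_x-\ip{\eta^v}{J(\tau_x)}}dx=\frac1{\Phi_v(q)} .
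\]
For $\xi'$ the integrand has the additional factor $\e{\alpha_vx}$, so $p(q',\xi')=1/(\Phi_v(q')-\alpha_v)$.

Next, $\eta^v_k+\alpha_vb_{vk}$ equals $\eta^c_k$ if $k\in S_c$ and $c\to v$, and it equals $\omega_v$ if $k=v$. The sets $S_c$ and $\{v\}$ have independent inputs. Thus
\[
F_{S_v\setminus\{v\}}(t,\xi')=\e{[\alpha_v-\theta_v(\omega_v)]t}\prod_{c\to v}F_c(t).
\]
Substitution in (\ref{eq:ratio}) proves (\ref{eq:recursion}).

Convergence follows from (\ref{eq:reversal}), since every $Z_v$ drifts to $-\infty$. For the root we have $q/\Phi_v(q)\to1-\rho_v$ as $q\downarrow0$. Multiplying (\ref{eq:recursion}) by $q$ and letting $q\downarrow0$ gives (\ref{eq:stationary}).
\end{proof}

For the buffer contents alone, no transform needs to be inverted.

\begin{Cor}
Let $\beta=0$ and $H_v(t)=\e{[\alpha_v-\theta_v(\omega_v)]t}\prod_{c\to v}F_c(t)$. Then
\[
F_v(t)=H_v(t)-\alpha_v\int_0^t\E\Big[\e{-\ip{\eta^v}{J(s)}}\,\frac{(-Z_v(s))^+}s\Big]H_v(t-s)\,ds .
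\]
\end{Cor}

\begin{proof}
Given $J(s)$, the increments of $Z_v$ on $[0,s]$ are cyclically exchangeable. The ballot theorem \cite{Tak} gives $\pr(\overline Z_v(s)=0\,|\,J(s))=(-Z_v(s))^+/s$. So the expectation under the integral has Laplace transform $1/\Phi_v(q)$, and the claim is (\ref{eq:recursion}).
\end{proof}

\subsection{Merging trees and feedback.}\label{sec:examples}

A {\em merging tree} is a connected network without cycles in which each station feeds at most one other. A dominant station must be reachable from all stations, so only the last station can be dominant. Removing it does not change the other rates, since $g=0$. The entry $Q_{jk}$ is the product of the routing fractions along the path from $k$ to $j$. It follows by induction that a merging tree is hierarchical if and only if
\begin{equation}\label{eq:T1}
p_{ij}r_i\ge r_j\quad\text{whenever }p_{ij}>0 .
\end{equation}
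This is the weak form of condition {\bf T1} of \cite{DDR}. It holds, for instance, if all stations have the same rate and pass on all of their output. The children of $v$ are then the stations that feed $v$.

For a single station, Theorem~\ref{th:network} reduces to one integral. Let $\Phi^0_j$ be the solution of (\ref{eq:Phi}) for station $j$ with $\eta^j=0$. It is the inverse of the Laplace exponent of $Z_j$.

\begin{Cor}\label{cor:merge}
In a merging tree that satisfies (\ref{eq:T1}) and {\bf J1--J2}, we have for every station $v$, $\omega\in{\rm i}\R$ and $\beta>0$,
\[
\E\e{-\omega W_v-\beta B_v}=(1-\rho_v)\big(\Phi^0_v(\beta)-r_v\omega\big)\int_0^\infty\e{-[\beta+\theta_v(\omega)+d_v\omega]t}\prod_{c\to v}\E\e{p_{cv}r_c\omega\ell_c(t)}\,dt ,
\]
where $d_v=\sum_{c\to v}p_{cv}r_c-r_v$ and
\[
\int_0^\infty\e{-qt}\,\E\e{s\ell_c(t)}dt=\frac{\Phi^0_c(q)}{q(\Phi^0_c(q)-s)} .
\]
\end{Cor}

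\begin{proof}
The stations in $S_v$ form a network with root $v$, and $W_v=r_vU_v-\sum_{c\to v}p_{cv}r_cU_c$. So $\alpha_v=r_v\omega$, $\alpha_c=-p_{cv}r_c\omega$ and $\eta^c_k=-\alpha_cb_{ck}$. It follows that $F_c(t)=\E\e{\alpha_c(t-\ell_c(t))}$, and we apply (\ref{eq:stationary}). The last formula holds because $\ell_c$, at an independent exponential time of rate $q$, is exponential with rate $\Phi^0_c(q)$.
\end{proof}

With one feeding station the integral can be evaluated, and we recover \cite[Cor.~6.2(i)]{DDR}. The corollary applies to every station of a feedforward network that satisfies (\ref{eq:T1}) and has at most one route between any two stations. Indeed, the stations upstream of a given one then form a merging tree.

As an example with feedback, consider the central server model. Stations $1,\ldots,k$ send all their output to station $0$, which returns a fraction $p_j$ to station $j$. Let $p=\sum_jp_j<1$. Then $Q_{0l}=1/(1-p)$ and $Q_{jl}=1_{\{j=l\}}+p_j/(1-p)$ for $j\ge1$. So station $0$ is dominant if and only if $r_j\ge(1-p+p_j)r_0$ for all $j\geq1$. Its removal leaves $k$ isolated stations with rates $r_j-p_jr_0$. In that case (\ref{eq:stationary}) expresses the joint transform as a single integral of a product of $k$ one-station transforms.

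\section{Holonomic transforms.}\label{sec:holo}

Let $\HH$ be the open right half-plane. An analytic function is {\em holonomic} if, for each of its variables, it satisfies a nontrivial linear differential equation in that variable whose coefficients are polynomials in all the variables. Holonomic power series include the algebraic ones, and they are closed under sums, products and Hadamard products \cite{Lip1,Lip2}.

By the {\em exponential input} with parameter $(\lambda,\mu)\in(0,\infty)^{2n}$ we mean that $J_k$ is compound Poisson with rate $\lambda_k$ and exponential jumps of mean $1/\mu_k$. For fixed $(r,P)$, let $\Theta$ be the set of parameters that satisfy {\bf J2}. It is open and connected, being convex in the coordinates $(m,\mu)$, where $m_k=\lambda_k/\mu_k$.

\begin{Th}\label{th:dichotomy}
Fix any $(r,P)$, and let $f(\omega)=\E\e{-\ip\omega W}$ for $\omega\in\HH^n$.
\begin{itemize}
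\item[(i)] If the network is hierarchical, then $f$ is holonomic for all compound Poisson inputs with phase-type jumps that satisfy {\bf J1--J2}.
\item[(ii)] If the network is not hierarchical, then for Lebesgue-almost every exponential input in $\Theta$, the function $f$ is not holonomic.
\end{itemize}
\end{Th}

Both parts use the following observation.

\begin{Lemma}\label{lem:special}
Let $g(s,\omega)$ be analytic on $\HH\times\HH^d$ and bounded on $(0,1]\times\HH^d$. Suppose that, in each $\omega_k$, it satisfies a nontrivial linear differential equation with coefficients polynomial in $(s,\omega)$. If $g(s,\omega)\to g_0(\omega)$ as $s\downarrow0$, then $g_0$ is holonomic.
\end{Lemma}

\begin{proof}
Divide each equation by the highest power of $s$ that divides all its coefficients, and let $s\downarrow0$. The derivatives converge by Vitali's theorem.
\end{proof}

In particular, if $f$ is holonomic, then so is the transform of every subvector of $W$.

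\subsection{Hierarchical networks.}

\begin{proof}[Proof of Theorem~\ref{th:dichotomy}(i)]
Each $\theta_k$ is rational, and finite at $0$ and at $\infty$. Let $\mathcal H$ be the class of functions $g(t,\omega)=\sum_mc_m(\omega)t^m/m!$ for which
\[
g^\sharp(u,\omega)=\sum_mc_m(\omega)u^m
\]
converges near the origin of $\mathbb C^{1+n}$ and is holonomic. For large $q$ and small $\omega$, the Laplace transform of $g$ in $t$ is $q^{-1}g^\sharp(1/q,\omega)$.

The series $g$ and $g^\sharp$ are obtained from each other by Hadamard products with the holonomic series $\sum_m(m!)^{\pm1}t^m\prod_k(1-\omega_k)^{-1}$. So one is holonomic if and only if the other is. Convergence of $g^\sharp$ means that $|c_m|\le C^{m+1}$ near $\omega=0$, and this is preserved when two functions $g$ are multiplied. Hence $\mathcal H$ is closed under products. It contains $\e{t\kappa(\omega)}$ for every rational $\kappa$ that is finite at $0$.

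Take $\beta=0$, and recall that $\alpha$ and $\eta^v$ are linear in $\omega$. With $u=1/q$ and $y=uz$, equation (\ref{eq:Phi}) becomes
\[
y=1+u\sum_{k\in S_v}\theta_k(\eta^v_k+b_{vk}y/u).
\]
The right side is rational, and regular at $(u,y,\omega)=(0,1,0)$. By the implicit function theorem, $y$ is a convergent algebraic power series in $(u,\omega)$ with constant term $1$. Hence the factor $1-\alpha_v/\Phi_v(q)=1-\alpha_vu/y$ in (\ref{eq:recursion}) is also a convergent algebraic series. By induction from the leaves, each $F_v$ agrees for small imaginary $\omega$ with a member of $\mathcal H$.

It follows that
\[
K(q,\omega)=q\int_0^\infty\e{-qt}\,\E\e{-\ip\omega{W(t)}}dt
\]
agrees with a holonomic series in $(1/q,\omega)$ for large $q$ and small imaginary $\omega$. Lemma~\ref{lem:compare} with $c=0$ gives $W(t)\le QJ(t)$, and $J$ has exponential moments. So $K$ is analytic on the connected set
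\[
(\HH\times\HH^n)\cup\{\re q>q_0,\ |\omega|<\delta\},
\]
for suitable $q_0$ and $\delta$. The differential equations extend to this set by the identity theorem. Since $K(q,\omega)\to f(\omega)$ as $q\downarrow0$, Lemma~\ref{lem:special} applies.
\end{proof}

\subsection{Networks without a dominant station.}

We need four lemmas. The first allows us to move the parameters.

\begin{Lemma}\label{lem:analytic}
For any network and any bounded measurable $g$, the function $(\lambda,\mu)\mapsto\E g(W)$ is real-analytic on $\Theta$.
\end{Lemma}

\begin{proof}
Fix $(\lambda^0,\mu^0)\in\Theta$, with mean vector $m^0$ and expectation $\E^0$. Choose $c>m^0$ with $Qc\le r$, and let $V$ be as in Lemma~\ref{lem:compare}. Let $\tau$ be the first time at which $V$ returns to the origin. Then $W(\tau)=0$, so $\tau$ is a regeneration time.

The components of $V$ are the workloads of independent stable M/M/1 queues. The vector of their queue lengths is an exponentially ergodic Markov chain, so $\tau$ has an exponential moment. The same holds for $J_k(\tau)\le c_k\tau$. It also holds for the number $N_k(\tau)$ of jumps of $J_k$, by the Cauchy--Schwarz inequality and the exponential martingale of $N_k$.

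For $(\lambda,\mu)$ near $(\lambda^0,\mu^0)$, the renewal-reward theorem and a change of measure give
\[
\E g(W)=\frac{\E^0\big[\Lambda\int_0^\tau g(W(t))\,dt\big]}{\E^0[\Lambda\tau]},\qquad
\Lambda=\prod_k\Big(\frac{\lambda_k\mu_k}{\lambda^0_k\mu^0_k}\Big)^{N_k(\tau)}\e{-(\lambda_k-\lambda^0_k)\tau-(\mu_k-\mu^0_k)J_k(\tau)} .
\]
By the exponential moments, $|\Lambda|\tau$ has an integrable bound on a small complex neighborhood of $(\lambda^0,\mu^0)$. So the numerator and the denominator are analytic there.
\end{proof}

The next lemma finds two interacting stations that can be critically loaded together.

\begin{Lemma}\label{lem:ridge}
Suppose that the network is connected and has no dominant station. Then there are a vector $m^*>0$ and stations $i\ne j$ and $k$ such that $Q_{ik}Q_{jk}>0$ and
\[
(Qm^*)_i=r_i,\qquad(Qm^*)_j=r_j,\qquad(Qm^*)_l<r_l\quad(l\ne i,j).
\]
\end{Lemma}

\begin{proof}
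Consider the polytope $\mathcal P=\{m\ge0:Qm\le r\}$. Call $j$ {\em essential} if the constraint $(Qm)_j\le r_j$ defines a facet. Then $\mathcal P$ is cut out by $m\ge0$ and the essential constraints. As $\mathcal P$ is bounded, the sets $A_j=\{k:Q_{jk}>0\}$ with $j$ essential cover all stations. If $k\in A_j$ and $p_{lk}>0$, then $l\in A_j$.

Suppose that these sets are pairwise disjoint. Then there are no links between them, so by connectedness there is just one essential station $v$. In that case $\mathcal P$ contains the points $e_k/a_{vk}$, which says that $v$ is dominant. This is excluded. Hence some $k$ belongs to $A_j$ for two essential stations $j$.

Write $m=(m_k,y)$ with $y\in\R^{n-1}$. Let $O$ be the open convex set of $y>0$ for which $m=(0,y)$ satisfies $Qm<r$. For each $j$ with $Q_{jk}>0$, the $j$-th constraint reads $m_k\le\varphi_j(y)$, where $\varphi_j$ is affine and positive on $O$. If such a $j$ is essential, a relative interior point of its facet projects to a point of $O$ at which $\varphi_j$ is the unique smallest of these functions.

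The rows of $Q$ are linearly independent. So three of the $\varphi_j$ can agree only on an affine set of codimension at least two. After removing these sets, $O$ is still connected. The smallest function is not the same everywhere on it, so there is a point $y$ at which exactly two functions $\varphi_i$ and $\varphi_j$ attain the minimum. Take $m^*=(\varphi_i(y),y)$.
\end{proof}

Keep this notation, and let $E=\{i,j\}$ with complement $N$. Put
\[
M=Q_{EE}^{-1},\qquad h_l=MQ_{El}\in\R^2\quad(l=1,\ldots,n).
\]
The matrix $M$ is a Schur complement of $R$, and hence a nonsingular M-matrix. That is, its diagonal entries and its determinant are positive, and its other entries are nonpositive. The vectors $h_i$ and $h_j$ are the unit vectors.

The following heavy-traffic limit is of a standard type; compare \cite{CM,GZ}.

\begin{Lemma}\label{lem:heavy}
Let $u\in(0,\infty)^2$ and $\sigma\in\R_+^n$, with $\sigma_i,\sigma_j>0$. There are exponential inputs in $\Theta$, indexed by $\epsilon\downarrow0$, for which $\epsilon W_E$ converges in distribution to the stationary law of reflected Brownian motion in $\R^2_+$ with drift $-u$, covariance $\Sigma=\sum_l\sigma_l^2h_lh_l'$ and reflection matrix $M$.
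\end{Lemma}

\begin{proof}
Extend $u$ by zero on $N$. Take $m^\epsilon=m^*-\epsilon u$ and $\mu^\epsilon_l=2m^\epsilon_l/(\sigma_l^2+\epsilon)$, so that $J_l(1)$ has variance $\sigma_l^2+\epsilon$. For small $\epsilon$ this input is in $\Theta$. We work with the stationary versions of all processes. Pathwise bounds carry over to these by their construction.

For a small fixed $\kappa>0$, the vector with entries $c_l=m_l^\epsilon+\epsilon\kappa$ satisfies $Qc\le r$. Lemma~\ref{lem:compare} gives $W\le QV$, where $\E V_l=(\sigma_l^2+\epsilon)/(2\epsilon\kappa)$. So $\epsilon W(0)$ is tight.

Next we show that the stations in $N$ are negligible. The process $W_N$ solves the Skorokhod problem with matrix $R_{NN}$ for $Y_N+R_{NE}L_E$, and $R_{NE}\le0$. By {\bf R3}, it is at most the content of the network $(J_N,\tilde r,P_{NN})$, where
\[
\tilde r=R_{NN}^{-1}(Rr)_N=R_{NN}^{-1}m^*_N+(r-Qm^*)_N>R_{NN}^{-1}m^*_N .
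\]
Apply Lemma~\ref{lem:compare} to this network, with a vector $\tilde c>m^*_N$ that does not depend on $\epsilon$. We get $W_N\le R_{NN}^{-1}\widetilde V$, where
\[
\pr(\widetilde V_l>x)\le\exp\big(-\mu^\epsilon_l(1-m^*_l/\tilde c_l)x\big).
\]
The $\mu^\epsilon_l$ are bounded away from zero, and $\widetilde V_l$ decreases at rate at most $\tilde c_l$. A union bound over integer times shows that $\epsilon\sup_{t\le t_0/\epsilon^2}|W_N(t)|\to0$ in probability, for every $t_0$.

The rows of (\ref{eq:QW}) that are indexed by $E$ give
\[
W_E(t)=W_E(0)+M\big[(QJ(t)-rt)_E-Q_{EN}(W_N(t)-W_N(0))\big]+ML_E(t).
\]
This is a Skorokhod problem in $\R^2_+$ with matrix $M$, to which {\bf R2} applies after rescaling the columns. Multiply space by $\epsilon$, and time by $\epsilon^{-2}$. The middle term then converges to Brownian motion with drift $-u$ and covariance $\Sigma$, because the L\'evy exponents converge and $W_N$ is negligible. The input after time $0$ is independent of $W(0)$.

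By {\bf R2}, along any subsequence on which $\epsilon W_E(0)$ converges, the scaled process converges to the stated reflected Brownian motion. The limit has the same law at all times. This determines it, since the stationary law is unique \cite{HW}.
\end{proof}

We now recall what we need from \cite[Thms.~2.2 and 2.3, Table~1]{BEFHR}. Consider a reflected Brownian motion as in Lemma~\ref{lem:heavy}. Let $s=\sqrt{\Sigma_{22}/\Sigma_{11}}$, and define angles in $(0,\pi)$ by $\cos\phi=-\Sigma_{12}/\sqrt{\Sigma_{11}\Sigma_{22}}$ and
\[
\cot\delta_1=\frac{sM_{12}/M_{22}+\cos\phi}{\sin\phi},\quad
\cot\delta_2=\frac{s^{-1}M_{21}/M_{11}+\cos\phi}{\sin\phi},\quad
\cot\gamma=\frac{su_1/u_2+\cos\phi}{\sin\phi}.
\]
These are the angles $\beta,\delta,\varepsilon,\theta$ of \cite{BEFHR}. The classification proved there implies that if the stationary Laplace transform is holonomic, then
\begin{equation}\label{eq:angles}
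\delta_1+\delta_2\in\pi\Z-\{0,\phi,2\phi,\ldots\}\qquad\text{or}\qquad2\delta_1-\gamma\in\pi\Z+\phi\Z .
\end{equation}
(For rational $\phi/\pi$, the two sets on the right coincide.)

\begin{Lemma}\label{lem:brownian}
In Lemma~\ref{lem:heavy}, one can choose $\sigma$ and $u$ so that the Laplace transform of the limit is not holonomic.
\end{Lemma}

\begin{proof}
Suppose first that $M$ is not diagonal. Take $\sigma_i=\sigma_j=1$, and $\sigma_l=0$ otherwise. Then $\Sigma=I$ and $\phi=\pi/2$. The numbers $x=-M_{12}/M_{22}$ and $y=-M_{21}/M_{11}$ are nonnegative, not both zero, and $xy<1$. Hence
\[
\delta_1+\delta_2=\pi+\arctan x+\arctan y\in(\pi,3\pi/2),
\]
and the first condition in (\ref{eq:angles}) fails.

Suppose next that $M$ is diagonal. Then the station $k$ of Lemma~\ref{lem:ridge} is not in $E$, and both entries of $h_k$ are positive. Take $\sigma_i=\sigma_j=1$, and $\sigma_l=0$ for $l\ne i,j,k$. As $\sigma_k$ runs through $(0,\infty)$, the angle $\phi$ runs through $(\pi/2,\pi)$. Choose $\sigma_k$ so that $\phi/\pi$ is irrational. Since $\delta_1=\delta_2=\phi$, the first condition fails again.

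In both cases, $\gamma$ runs through $(0,\phi)$ as $u$ varies, while the other angles stay fixed. So we can choose $u$ so that the second condition fails too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dichotomy}(ii)]
Removing dominant stations for as long as possible leads to a connected network without a dominant station, on a set $S$ say. By Proposition~\ref{prop:remove}, its content process is $W_S$, and it satisfies {\bf J2} whenever the original network does. By Lemma~\ref{lem:special} and Fubini's theorem, it suffices to prove the claim for this network. So we may assume that we are in the situation of Lemma~\ref{lem:ridge}. We show that
\[
f_E(x,y)=\E\e{-xW_i-yW_j}
\]
is holonomic only on a null set of parameters.

For an integer $d$, consider the two finite families of functions on $(0,\infty)^2$,
\begin{equation}\label{eq:families}
\big(x^ay^b\partial_x^cf_E\big)_{0\le a,b,c\le d}\qquad\text{and}\qquad\big(x^ay^b\partial_y^cf_E\big)_{0\le a,b,c\le d}.
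\end{equation}
Let $\Theta_d$ be the set of parameters for which each of them is linearly dependent. The function $f_E$ is holonomic exactly on $\bigcup_d\Theta_d$.

Functions $g_1,\ldots,g_p$ are linearly dependent if and only if $\det(g_a(z_b))_{a,b\le p}=0$ for all points $z_1,\ldots,z_p$. For the families (\ref{eq:families}), every entry of such a determinant is the expectation of a bounded continuous function of $W_E$. By Lemma~\ref{lem:analytic}, the determinants are real-analytic on the connected set $\Theta$. So $\Theta_d$ is either a null set or the whole of $\Theta$.

Suppose that $\Theta_d=\Theta$, and take the inputs given by Lemmas~\ref{lem:heavy} and \ref{lem:brownian}. Linear dependence in (\ref{eq:families}) is preserved when $W_E$ is replaced by $\epsilon W_E$. It is also preserved under convergence in distribution, since the determinants converge. So the transform of the limit is holonomic, contrary to Lemma~\ref{lem:brownian}. Hence every $\Theta_d$ is a null set.
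\end{proof}

We conclude with the networks studied in \cite{DDR}. For exponential inputs, the cumulants $\theta_k$ are rational and the inverse Laplace exponents are algebraic. Any finite rational expression in compositions of these functions, and in particular any quasi-product form, is therefore holonomic.

\begin{Cor}
\begin{itemize}
\item[(i)] A tandem network, or more generally a merging tree, has a holonomic transform for all exponential inputs in $\Theta$ if and only if (\ref{eq:T1}) holds.
\item[(ii)] Consider a connected network without cycles in which each station is fed by at most one other, and some station feeds at least two. Whatever the rates, its transform is not holonomic for almost every exponential input in $\Theta$. In particular, it then has no quasi-product form.
\end{itemize}
\end{Cor}

\begin{proof}
Part (i) follows from Theorem~\ref{th:dichotomy} and Section~\ref{sec:examples}. In (ii), there are two stations that feed no other. So no station is reachable from all the others, and none is dominant.
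\end{proof}

Part (ii) is consistent with the formulas of \cite{DDR,DKM} for trees fed only at the root, since the inputs in $\Theta$ are nonzero at every station.

\end{document}
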